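\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\title{Almost all KM-arcs of type $q/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the KM-arcs of type $q/8$ in $\PG(2,q)$, $q=2^h$, with no hypothesis on their collineation group. For every $h\geq5$ we construct two new families. The first has three parameters, and the elation KM-arcs of De Boeck and Van de Voorde form a two-parameter subfamily of it.

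We then prove a converse when $h$ has no small prime divisor, for instance when $h$ is a large prime. Apart from $O(q)$ equivalence classes, every KM-arc of type $q/8$ meets its $q/8$-secants in cosets of the subgroups prescribed by the first family. The second family shows that this error term is sharp up to a factor $h$. As a consequence, there are $q^3/(1344h)+O(q^2)$ inequivalent KM-arcs of type $q/8$, and almost none of them is an elation KM-arc.
\end{abstract}

\paragraph*{Keywords:} KM-arc, $(0,2,t)$-arc, set of even type, Moore determinant
\paragraph*{MSC 2020 codes:} 51E20, 51E21

\section{Introduction and definitions}

Korchm\'aros and Mazzocca \cite{km} introduced the following generalisation of hyperovals.

\begin{definition}
A set of $q+t$ points of $\PG(2,q)$ is a \emph{KM-arc of type $t$} if every line contains $0$, $2$ or $t$ of its points.
\end{definition}

\begin{theorem}[\cite{km,gw}]
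Suppose that $\PG(2,q)$ contains a KM-arc of type $t$ with $2<t<q$. Then $q$ is even and $t\mid q$. The $t$-secants are $q/t+1$ lines through a common point, the \emph{$t$-nucleus}, and they partition the arc.
\end{theorem}

Two problems drive the subject: to decide for which $(q,t)$ these arcs exist, and to determine them up to $\PGammaL$-equivalence. Type $q/2$ is classified in \cite{dv1}, where a large family of type $q/4$ is also constructed. For $q\leq32$ all KM-arcs were found by computer in \cite{vdd}. Algebraic criteria in terms of power sums can be found in \cite{gw,ah}.

De Boeck and Van de Voorde \cite{dv2} studied \emph{elation KM-arcs}. These are the arcs admitting a group of elations with a common axis that is transitive on the points of the arc on each $t$-secant other than the axis. They classified the elation KM-arcs of type $q/4$, and they constructed elation KM-arcs of type $q/8$ for all $q=2^h\geq16$. As far as we know, these have been the only known examples of type $q/8$ when $h>5$ is prime; see Table \ref{overview}. We will show that they are a degenerate case of the following construction. Throughout, $\Tr$ is the absolute trace of $\F_q$.

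\begin{construction}\label{con1}
Let $V$ be a $3$-dimensional $\F_2$-subspace of $\F_q$, and let $\varepsilon\in\F_q$ satisfy $\varepsilon v\neq1$ for all $v\in V$. For $x,v\in V$, with coordinates $x_i,v_i\in\F_2$ in a fixed basis, put
\[
\beta(x,v)=(x_1+x_2+x_3+x_2x_3)v_1+(x_2+x_3+x_1x_3)v_2+(x_3+x_1x_2)v_3\;.
\]
Define
\begin{align*}
\A_{V,\varepsilon}={}&\{(1,x,z)\mid x\in V,\ \Tr\big(v(1+\varepsilon v+\varepsilon x)z\big)=\beta(x,v)\text{ for all }v\in V\}\\
&\cup\{(\varepsilon,1,z)\mid \Tr(v^2z)=0\text{ for all }v\in V\}\;.
\end{align*}
\end{construction}

The function $\beta$ is taken from \cite[Section 4]{dv2}, and $\A_{V,0}$ is the arc constructed there. We say that a KM-arc has \emph{shape} $(V,\varepsilon)$ if it is given by the same equations, with the right-hand sides replaced by any nine linear functions of $v$, one for each secant. In other words, each secant carries a coset of the same subgroup as in $\A_{V,\varepsilon}$.

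\begin{construction}\label{con2}
Let $\theta\in\F_q\setminus\F_4$ and $D=\{1,\theta,1+\theta\}$. Define
\begin{align*}
\B_\theta={}&\{(a,b,z)\mid a,b\in D,\ a\neq b,\ \Tr(z)=\Tr(\theta^2z)=0,\ \Tr(\theta z)=1\}\\
&\cup\{(a,b,z)\mid (a,b)\in\F_2^2\setminus\{(0,0)\},\ \Tr(d^3z)=1\text{ for all }d\in D\}\;.
\end{align*}
\end{construction}

\begin{theorem}\label{families}
Let $q=2^h\geq32$.
\begin{itemize}
\item[(i)] The set $\A_{V,\varepsilon}$ is a KM-arc of type $q/8$. It is not an elation KM-arc if $\varepsilon\neq0$ and the coefficient of $s^4$ in $\prod_{v\in V}(s+v)$ is non-zero.
\item[(ii)] The set $\B_\theta$ is a KM-arc of type $q/8$. If $\theta\notin\F_8$, it is not equivalent to an arc of any shape $(V,\varepsilon)$.
\end{itemize}
\end{theorem}

Our main result is the following converse. All implied constants in this paper are absolute.

\begin{theorem}\label{main}
There is a constant $h_0$ such that the following holds whenever $q=2^h$ and $h>1$ has no prime divisor below $h_0$.
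\begin{itemize}
\item[(i)] All but $O(q)$ of the equivalence classes of KM-arcs of type $q/8$ in $\PG(2,q)$ contain an arc of some shape $(V,\varepsilon)$.
\item[(ii)] All but $O(q^2)$ of the classes contain a non-elation arc $\A_{V,\varepsilon}$. The total number of classes is
\[
\frac{q^3}{1344\,h}+O(q^2)\;.
\]
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
Condition & Comments & Reference\\\hline\hline
$3\mid h$ & lifted from hyperovals in $\PG(2,8)$ & \cite{km,gw}\\\hline
$4\mid h$ & lifted from hyperovals in $\PG(2,16)$ & \cite{gw}\\\hline
$5\mid h$ & lifted from the eight arcs of type $4$ in $\PG(2,32)$ & \cite{gw,kmm,vdd}\\\hline
none & elation, two parameters & \cite{dv2}\\\hline
none & three parameters, \textbf{new} & Construction \ref{con1}\\\hline
none & one parameter, \textbf{new} & Construction \ref{con2}\\\hline
\end{tabular}
\caption{KM-arcs of type $q/8$ in $\PG(2,q)$, $q=2^h\geq32$}
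\label{overview}
\end{table}

The theorem stops short of a complete list, since the $O(q)$ exceptional classes are not determined, and we do not compute $h_0$. Nor do we settle the existence problem for smaller types; see Remark \ref{last}.

The paper is organised as follows. In Section \ref{algebra} we show that the KM-arcs of type $q/8$ come from points of finitely many varieties over $\F_2$. In Section \ref{new} we prove Theorem \ref{families}. In Section \ref{class} we study these varieties at their generic points. There we attach a space of binary quartics to an arc and show that either the arc has a shape $(V,\varepsilon)$ or it moves in at most one direction. This proves Theorem \ref{main}.

\section{KM-arcs of type $q/8$: an algebraic approach}\label{algebra}

Let $\X$ be a set of nine indices and $K$ a field of characteristic $2$. For $u,u'\in K^2$ we write $[u,u']=u_1u_2'+u_2u_1'$. The dual of an $\F_2$-space $U$ is denoted by $U^*$.

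\begin{definition}
A \emph{pattern} is a finite $\F_2$-space $U$ with functions $f_x:U^*\to\{0,1\}$, $x\in\X$, such that:
\begin{itemize}
\item each $f_x$ equals $1$ on exactly one eighth of $U^*$;
\item the integer $\sum_xf_x(\zeta)$ is $0$ or $2$ for every $\zeta\in U^*$;
\item $U=\sum_xU_x$, where $U_x$ is the smallest subspace such that $f_x(\zeta)$ depends only on $\zeta|_{U_x}$.
\end{itemize}
A \emph{realisation} over $K$ is an injective additive map $U\to K^2$ that sends the $U_x$ into nine distinct lines $L_x=Kv_x$. We identify $U$ with its image and write $U_x=W_xv_x$ with $W_x\subseteq K$.
\end{definition}

A realisation over $\F_q$ defines a point set. It consists of the points $(v_x,z)$ for which $f_x$ takes the value $1$ on the functional $wv_x\mapsto\Tr(wz)$. It has $q/8$ points on each of nine lines through $N=(0,0,1)$. A line missing $N$ has the form $\{(v,\zeta\cdot v)\}$ with $\zeta\in\F_q^2$. It contains $\sum_xf_x(\zeta)$ points of the set, where $\zeta$ is read as the functional $u\mapsto\Tr(\zeta\cdot u)$. So the set is a KM-arc of type $q/8$ with nucleus $N$. Applying an element of $\GL(2,q)$ to the realisation gives an equivalent arc.

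The next lemma is in the spirit of the theorem of Green and Sanders \cite{gs} on Boolean functions with small spectral norm. In our situation there is a short direct proof.

\begin{lemma}\label{bounded}
Every KM-arc of type $q/8>2$ with nucleus $N$ arises from a realisation of a pattern with $\dim U\leq252000$.
\end{lemma}
\begin{proof}
Let the $q/8$-secants be the lines joining $N$ to the points $(v_x,0)$. For $\zeta\in\F_q^2$ let $f_x(\zeta)$ be $1$ if $(v_x,\zeta\cdot v_x)$ is in the arc, and $0$ otherwise. Then $\sum_xf_x$ takes only the values $0$ and $2$. Expand
\[
f_x(\zeta)=\sum_{u\in L_x}\hat f_x(u)(-1)^{\Tr(\zeta\cdot u)}\;,\qquad \hat f_x(0)=\sum_u\hat f_x(u)^2=\tfrac18\;.
\]
Fix $x\neq x'$, and compare the coefficients at a non-zero $u\in L_{x'}$ in the identity $f_x\sum_{y\neq x}f_y=f_x$. This gives
\begin{equation}\label{fourier}
\hat f_{x'}(u)=-8\sum_{y\neq x,x'}\hat f_x(u_y)\,\hat f_y(u+u_y)\;,
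\end{equation}
where $u_y\in L_x$ is determined by $u+u_y\in L_y$. For each of the seven indices $y$, the maps $u\mapsto u_y$ and $u\mapsto u+u_y$ are injective. By Cauchy--Schwarz, $\sum_{u\neq0}|\hat f_{x'}(u)|\leq7$.

Put $\eta=1/4000$, and let $U$ be spanned by all $u$ such that $|\hat f_x(u)|\geq\eta$ for some $x$. Then $\dim U\leq63/\eta=252000$. Let $s=\max_x\sum_{u\notin U}|\hat f_x(u)|$, so that $\sum_{u\notin U}\hat f_x(u)^2\leq\eta s$ for all $x$. If $u\notin U$, then $u_y\notin U$ or $u+u_y\notin U$. Hence \eqref{fourier} and Cauchy--Schwarz give
\[
s\leq8\cdot7\cdot2\sqrt{\eta s/8}\leq40\sqrt{\eta s}\;,
\]
so $s\leq2/5$. If two functionals agree on $U\cap L_x$, the values of $f_x$ on them differ by at most $2s<1$, and so they are equal. Thus $U_x\subseteq U\cap L_x$, and it remains to replace $U$ by $\sum_xU_x$.
\end{proof}

We call a pattern \emph{linear} if each $U_x$ has dimension $3$ and $f_x$ is the indicator function of a set $E_x=\{\zeta\mid\zeta|_{U_x}=c_x\}$, with $c_x\in U_x^*$.

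\begin{lemma}\label{criterion}
Let $v_x\in K^2$, $x\in\X$, be pairwise independent. Let $U_x\subseteq Kv_x$ be $\F_2$-subspaces of dimension $3$, and let $c_x\in U_x^*$. These data form a realisation of a linear pattern if and only if, for all distinct $x,x',x''$, there are $u\in U_x$, $u'\in U_{x'}$ and $u''\in U_{x''}$ with
\[
u+u'+u''=0\qquad\text{and}\qquad c_x(u)+c_{x'}(u')+c_{x''}(u'')=1\;.
\]
\end{lemma}
\begin{proof}
The condition says that no three of the sets $E_x$ meet, so it is necessary. Conversely, $U_x\cap U_y=0$ implies $|E_x\cap E_y|=|E_x|/8$ for $y\neq x$. If these eight subsets of $E_x$ are disjoint, they cover $E_x$.
\end{proof}

Call $K$ \emph{regular} if $\F_2$ is algebraically closed in $K$. In that case the tensor powers $K^{\otimes d}$ over $\F_2$ are integral domains \cite[VIII, \S4]{lang}. We denote by $\tau_1,\dots,\tau_d$ the embeddings of $K$ as the factors of $K^{\otimes d}$. The space $(K^2)^{\otimes d}$ is a free $K^{\otimes d}$-module of rank $2^d$.

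\begin{lemma}\label{linear}
Let $K$ be regular. For pairwise independent $v_x\in K^2$, any $2^d$ or fewer of the vectors $v_x^{\otimes d}$ are independent over $K^{\otimes d}$. Every pattern with a realisation over $K$ is linear, and
\begin{equation}\label{relation}
\sum_{x\in\X}\ \sum_{\pi\in S_3}u_{x,\pi(1)}\otimes u_{x,\pi(2)}\otimes u_{x,\pi(3)}=0\;,
\end{equation}
where $u_{x,1},u_{x,2},u_{x,3}$ is a basis of $U_x$.
\end{lemma}
\begin{proof}
Consider the ring homomorphism $K^{\otimes d}\to K$ given by $a_1\otimes\dots\otimes a_d\mapsto\prod_ia_i^{2^{i-1}}$. It sends the coordinates of $v_x^{\otimes d}$ to the monomials of degree $2^d-1$ evaluated at $v_x$. The first claim follows from Vandermonde's determinant.

Now view the $f_x$ as $\F_2$-valued functions, so that $\sum_xf_x=0$, and let $d$ be the largest of their algebraic degrees. The $d$-th finite difference of $f_x$ is a $d$-linear form on $U^*$, that is, a tensor $\omega_x\in U_x^{\otimes d}$. These tensors are not all zero, and their sum is zero. Since $\omega_x\in K^{\otimes d}v_x^{\otimes d}$, the first claim forces $2^d<9$, so $d\leq3$. A Boolean function of degree at most $3$ and density $1/8$ is the indicator function of an affine subspace of codimension $3$ \cite[Ch.~13, \S4]{ms}. So the pattern is linear, $d=3$, and $\sum_x\omega_x=0$ is \eqref{relation}.
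\end{proof}

Over a regular field, the nine lines determine the subspaces.

\begin{lemma}\label{unique}
Let $K$ be regular. Consider realisations of two patterns over $K$ with the same vectors $v_x$, and with subspaces $W_x$ and $W_x'$. Then there is a $\lambda\in K^*$ such that $W_x=\lambda W_x'$ for all $x$.
\end{lemma}
\begin{proof}
We work in the fraction field of $K^{\otimes5}$. For a subspace $W$ with basis $w=(w_1,w_2,w_3)$, let $(ijl)_W$ be the determinant with rows $\tau_i(w),\tau_j(w),\tau_l(w)$. It is non-zero for distinct $i,j,l$, and \eqref{relation} reads $\sum_x(123)_{W_x}v_x^{\otimes3}=0$. Any eight of the $v_x^{\otimes3}$ are independent. Hence each quotient $(ijl)_{W_x}/(ijl)_{W_x'}$ is independent of $x$. Put
\[
r(W)=\frac{(125)_W(345)_W}{(135)_W(245)_W}\;,\qquad\text{so that}\qquad1+r(W)=\frac{(145)_W(235)_W}{(135)_W(245)_W}\;.
\]

We claim that $r(W)=r(W')$ only if $W'$ is a multiple of $W$. Permuting the tensor factors shows that all such cross-ratios agree for the two quintuples of points $\tau_i(w)$ and $\tau_i(w')$. So the quintuples are projectively equivalent. The projectivity is determined by the first four points, so it has a matrix $g$ over the fraction field $F$ of the first four factors. The proportionality of $g\tau_5(w')$ and $\tau_5(w)$ consists of identities in $F\otimes K$. Apply to them an additive map $F\to\F_2$ that is non-zero on some entry in the first row of $g$. We obtain $\tilde w_j\in W'$ with $\tilde w_1\neq0$ and $\tilde w_1w_j=\tilde w_jw_1$ for all $j$. This proves the claim.

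Next, the $W_x'$ are not all multiples $\lambda_xW$ of one subspace. Otherwise we would have $\sum_x(\lambda_xv_x)^{\otimes3}=0$. Every Boolean polynomial of degree at most $3$ would then sum to zero over the ten points $0$ and $\lambda_xv_x$. But three affine functions can be chosen to isolate one of ten points, by halving three times.

Finally, there are $\gamma,\gamma'$ independent of $x$ with $r(W_x)=\gamma r(W_x')$ and $1+r(W_x)=\gamma'(1+r(W'_x))$. As $r(W_x')$ takes at least two values, $\gamma=\gamma'=1$. So $W_x=\lambda_xW_x'$ for some $\lambda_x$. The quotient $(123)_{W_x}/(123)_{W_x'}=\lambda_x^{\otimes3}$ does not depend on $x$, and hence neither does $\lambda_x$.
\end{proof}

We also need some notation for binary forms in the variables $S,T$ over a perfect field $K$. We write $s=S/T$. A form $F$ of even degree can be written uniquely as
\[
F=F_0^2+ST\,(F^\flat)^2\;.
\]
The map $F\mapsto F^\flat$ is additive, and $(G^2F)^\flat=GF^\flat$. Since $(F^\flat)^2=\partial_S\partial_TF$, this map commutes with linear substitutions up to a non-zero constant.

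A squarefree form $P$ of degree $9$ can be written uniquely as $P=SA^2+TB^2$, with quartics $A$ and $B$. Here $A^2$ and $B^2$ are the partial derivatives of $P$. So $A$ and $B$ are coprime, and the $K$-span $\langle A,B\rangle$ does not depend on the choice of coordinates.

\section{Two new families of KM-arcs of type $q/8$}\label{new}

The data of Construction \ref{con1} make sense over any field $K$ of characteristic $2$. Let $\X=V\cup\{\infty\}$. For $x,v\in V$ put
\[
u_x(v)=v(1+\varepsilon v+\varepsilon x)\,(1,x)\;,\qquad u_\infty(v)=v^2\,(\varepsilon,1)\;.
\]
These maps are additive and injective in $v$, and we let $U_x$ and $U_\infty$ be their images. We have
\begin{equation}\label{em}
u_x(v)=e(v)+m(v,x)\;,\qquad u_\infty(v)=m(v,v)\;,
\end{equation}
where $e(v)=(v+\varepsilon v^2,0)$ and $m(v,x)=(\varepsilon vx,\ vx+\varepsilon v^2x+\varepsilon vx^2)$. Note that $m$ is symmetric and biadditive.

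For $\varepsilon\neq0$ there is a second description. Put $\alpha=1/\varepsilon$ and $H=\langle V,\alpha\rangle_{\F_2}$. The map $(u_1,u_2)\mapsto\alpha(u_1,u_2+\alpha u_1)$ turns the nine subspaces into
\begin{equation}\label{HV}
\{v(v+y)\mid v\in V\}\,(1,y)\quad\text{for }y\in H\setminus V\;,\qquad\{v^2\mid v\in V\}\,(1,0)\;.
\end{equation}

\begin{lemma}\label{standard}
Over any field of characteristic $2$, the subspaces above form a realisation of a linear pattern, with $c_x(u_x(v))=\beta(x,v)$ and $c_\infty=0$.
\end{lemma}
\begin{proof}
For $d=x+x'\neq0$, expanding $\beta$ gives
\begin{equation}\label{beta}
\beta(x,d)+\beta(x',d)=1+(1+d_1)(1+d_2)(1+d_3)=1\;.
\end{equation}
By \eqref{em} we have the relations
\begin{gather}
u_x(x+x')+u_{x'}(x+x')+u_\infty(x+x')=0\;,\label{rel1}\\
u_x(x'+x'')+u_{x'}(x+x'')+u_{x''}(x+x')=0\;.\label{rel2}
\end{gather}
On \eqref{rel1} the functionals sum to $1$ by \eqref{beta}. On \eqref{rel2} their sum is the sum of \eqref{beta} over the three pairs in $\{x,x',x''\}$, which is again $1$. Lemma \ref{criterion} applies.
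\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
(i) The realisation of Lemma \ref{standard} defines $\A_{V,\varepsilon}$, so this set is a KM-arc.

Suppose that $\varepsilon\neq0$ and that the arc is an elation KM-arc. By \cite[Theorem 1.4 and Lemma 2.1]{dv2}, the axis is a $q/8$-secant, say with index $x_0$, and the eight subspaces $[U_x,v_{x_0}]$, $x\neq x_0$, coincide. We use \eqref{HV} and compare the products of the non-zero elements of these subspaces. Let $\Pi$ be the product of the non-zero elements of $H$. Then $\prod_{v\neq0}v(v+y)=\Pi/y$.

If $v_{x_0}=(1,0)$, then $y^6\Pi$ takes the same value for eight elements $y$, which is impossible. If $v_{x_0}=(1,y_0)$, then $(y+y_0)^7/y$ takes one value $c$ for all seven $y\neq y_0$. Hence $\prod_{v\in V}(s+v)=s^8+cs^2+cy_0s$, which has no term in $s^4$.

(ii) Write $a=1$, $b=\theta$, $c=a+b$ and $n=a^2+ab+b^2$. The six vectors $(i,j)$, with $i\neq j$ in $\{a,b,c\}$, carry the subspace $\langle a^2,ab,b^2\rangle$. Its functional is $0$ on $a^2,b^2,c^2$ and $1$ on $ab,bc,ca,n$. The vectors $(1,0),(0,1),(1,1)$ carry the subspace $\langle a^3,b^3,c^3\rangle$. Its functional is $1$ on $a^3,b^3,c^3$, and so it is $0$ on $an=b^3+c^3$ and on $bn=a^3+c^3$. Since $\theta\notin\F_4$, the nine vectors are pairwise independent and both subspaces have dimension $3$.

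Regard these data as polynomials in $a$ and $b$. They are invariant under $\GL(2,2)$ acting on the coordinates, and under the permutations of $a,b,c$. Up to these symmetries there are seven triples of vectors, and we have the following relations for them:
\begin{align*}
a^3(1,0)+a^3(0,1)+a^3(1,1)&=0\;,& n(a,b)+an(1,0)+bn(0,1)&=0\;,\\
a^2(a,b)+a^2(a,c)+a^3(0,1)&=0\;,& bc(a,b)+ac(b,a)+c^3(0,1)&=0\;,\\
ab(a,b)+a^2(b,c)+an(0,1)&=0\;,& ab(a,b)+ab(b,c)+ab(c,a)&=0\;,\\
b^2(a,b)+c^2(b,c)+n(b,a)&=0\;.
\end{align*}
In each of them the functionals sum to $1$. By Lemma \ref{criterion}, $\B_\theta$ is a KM-arc.

For an arc of shape $(V,\varepsilon)$, in a suitable coordinate $s$, the form $P$ that vanishes on the nine secants is $L(s)$ or $sL(s)$, where $L\in\langle1,s,s^2,s^4,s^8\rangle$. It has no terms in $s^6$ or $s^7$, so $A^\flat$ and $B^\flat$ are linearly dependent. For $\B_\theta$, put $j=(\theta^2+\theta+1)^3/(\theta^2+\theta)^2$. Then
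\[
P=(s^2+s)\big((s^2+s+1)^3+j(s^2+s)^2\big)=s^8+s+(1+j)(s^6+s^5+s^4+s^3)\;.
\]
If $\theta\notin\F_8$, then $j\neq1$, and $A^\flat$ and $B^\flat$ are non-zero multiples of $T$ and $S$ respectively. So they are independent.
\end{proof}

\begin{remark}\label{sharp}
The element $\theta$ is a cross-ratio of four secants of $\B_\theta$. So an equivalence class contains $\B_\theta$ for at most $9\cdot8\cdot7\cdot6\cdot h$ values of $\theta$. Hence the number of exceptions in Theorem \ref{main}(i) is at least a constant times $q/h$. The secants of $\B_\theta$ correspond to the linear set defined by $\langle1,\theta\rangle\times\langle1,\theta\rangle$, which is one of the linear sets of minimum size in \cite{jv}.
\end{remark}

Call $(V,\varepsilon)$ \emph{non-degenerate} if, for a basis $\alpha_1,\alpha_2,\alpha_3$ of $V$, the nine vectors $e(\alpha_i)$ and $m(\alpha_i,\alpha_j)$, $i\leq j$, are independent over $\F_2$.

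\begin{lemma}\label{signs}
If $(V,\varepsilon)$ is non-degenerate, then every KM-arc of shape $(V,\varepsilon)$ is the image of $\A_{V,\varepsilon}$ under an elation with centre $N$.
\end{lemma}
\begin{proof}
By non-degeneracy, $m$ can be identified with the multiplication of linear forms in a polynomial ring in three variables over $\F_2$. By \eqref{em} and unique factorisation, \eqref{rel1} and \eqref{rel2} are then the only non-zero relations for the corresponding triples. So the functionals of both arcs sum to $1$ on all of these relations.

Let $d_x(v)$ be the difference of the two functionals on $u_x(v)$, and put $b(v,x)=d_x(v)+d_0(v)$. This is additive in $v$. Relation \eqref{rel2} with $x''=0$ shows that $b$ is symmetric, and hence biadditive. Relation \eqref{rel1} with $x'=0$ gives $d_\infty(v)=b(v,v)$. So all $d_x$ are restrictions of the one functional on $U$ defined by $e(v)\mapsto d_0(v)$ and $m(v,x)\mapsto b(v,x)$. Write this functional as $u\mapsto\Tr(\zeta\cdot u)$. The map $(v,z)\mapsto(v,z+\zeta\cdot v)$ is the required elation.
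\end{proof}

\section{The classification}\label{class}

Until the proof of Theorem \ref{main}, $K$ is a perfect regular field and $U\subset K^2$ is a realisation of a pattern. The pattern is linear by Lemma \ref{linear}. We write $v_x=(S_x,T_x)$.

For additive maps $\varphi,\psi,\chi$ from $U_x$ to a field containing $K$, let $|\varphi,\psi,\chi|_x$ be the determinant of their values on a basis of $U_x$. For maps defined on all of $U$, \eqref{relation} says that
\begin{equation}\label{det}
\sum_x|\varphi,\psi,\chi|_x=0\;.
\end{equation}
Powers of maps are taken pointwise. For $i\in\mathbb{Z}$, let $\sigma_i:U\to K^2$ raise both coordinates to the power $2^i$. Inside a determinant, $w$ denotes the map $wv_x\mapsto w$. Then $\sigma_i$ restricts to $w^{2^i}(S_x^{2^i},T_x^{2^i})$ on $U_x$.

The Moore determinant $M_x=|w,w^2,w^4|_x$ is non-zero. Applying \eqref{det} to components of $\sigma_0,\sigma_1,\sigma_2$ gives $\sum_xM_xG(v_x)=0$ for every form $G$ of degree $7$. By Lagrange interpolation, there is a constant $c\neq0$ such that
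\[
P_x:=c\prod_{y\neq x}[v_x,v_y]=\frac1{M_x}\qquad\text{for all }x\;.
\]
Put $P=c\prod_x[(S,T),v_x]=SA^2+TB^2$. Differentiating gives $A(v_x)^2=P_xT_x$ and $B(v_x)^2=P_xS_x$.

A dimension count shows the following. If $\sum_xr_xG(v_x)/P_x=0$ for all forms $G$ of degree $m$, then $r_x=F(v_x)$ for a unique form $F$ of degree $7-m$. So by \eqref{det}, for additive maps $\varphi,\psi$ on $U$, there are a quartic $a_\varphi$ and a sextic $g_{\varphi\psi}$ with
\[
a_\varphi(v_x)=P_x\,|w,w^2,\varphi|_x\;,\qquad g_{\varphi\psi}(v_x)=P_x\,|w,\varphi,\psi|_x\;.
\]
For $K$-valued $\varphi$ we also define the linear form $n_\varphi=(a_{\varphi^2})^\flat$. Both $a_\varphi$ and $n_\varphi$ are $K$-linear in $\varphi$. For vector-valued maps we use the same notation componentwise.

\begin{lemma}\label{forms}
Let $\varphi,\psi:U\to K$ be additive.
\begin{itemize}
\item[(i)] $a_{\sigma_{-1}}=(B,A)$, $a_{\sigma_0}=a_{\sigma_1}=0$ and $a_{\sigma_2}=(S^4,T^4)$.
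\item[(ii)] If $a_{\varphi^{1/2}}=a_\varphi=a_{\varphi^2}=0$, then $\varphi=0$.
\item[(iii)] The quintic $a_\varphi n_\psi+a_\psi n_\varphi$ lies in the ideal generated by $A$ and $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by evaluating at the $v_x$, using $|w^{1/2},w,w^2|_x=M_x^{1/2}$.

For (ii), the hypothesis says that $|w^2,w^4,\varphi|_x=|w,w^2,\varphi|_x=|w^{1/2},w,\varphi|_x=0$. The first two equations make $\varphi$ a multiple of $w^2$ on $U_x$, and the third makes it zero.

For (iii), we square the Pl\"ucker relation
\[
|w,w^2,\varphi|_x\,|w^{1/2},w,\psi|_x+|w,w^2,\psi|_x\,|w^{1/2},w,\varphi|_x=|w^{1/2},w,w^2|_x\,|w,\varphi,\psi|_x
\]
and multiply by $P_x^3$. This shows that $a_\varphi^2a_{\psi^2}+a_\psi^2a_{\varphi^2}+g_{\varphi\psi}^2$ vanishes at all $v_x$. So it equals $P\cdot(SR_1^2+TR_2^2)$ for some linear forms $R_1,R_2$. Applying $\flat$ gives $a_\varphi n_\psi+a_\psi n_\varphi=AR_2+BR_1$.
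\end{proof}

Letting $\varphi$ range over the additive maps $U\to K$, we obtain three $K$-spaces of forms:
\[
\cP=\{a_\varphi\}\;,\qquad\cN=\{n_\varphi\}=\{a^\flat\mid a\in\cP\}\;,\qquad\cP_0=\{a_\varphi\mid n_\varphi=0\}\;.
\]
A change of coordinates acts on them by substitution. By Lemma \ref{forms}(i), $\langle A,B\rangle\subseteq\cP_0$. The classification splits according to whether equality holds. We first need one more lemma.

\begin{lemma}\label{generic}
We have $\cN\neq0$. Moreover, if $\cP$ lies in a $4$-dimensional space $\cQ$ of quartics, then for every $j$ there is a non-zero pair $(C,D)\in\cQ^2$ with $C(v_x)T_x^{2^j}=D(v_x)S_x^{2^j}$ for all $x$.
\end{lemma}
\begin{proof}
Identify $K$ with the last factor of $K^{\otimes4}$, and consider the maps $\tau_1,\tau_2,\tau_3$ on $U$, applied to both coordinates. The two components of $a_{\tau_i}$ are linear combinations of elements of $\cP$, and
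\[
a_{\tau_i}(v_x)=P_x\,|w,w^2,\tau_i(w)|_x\;\tau_i(v_x)\;.
\]
The determinant is non-zero, because its cofactors along the last row are non-zero elements of $K$, and the values of $\tau_i$ on a basis of $W_x$ are independent over $K$.

If $\cN=0$, then $\cP\subseteq\langle S^4,S^2T^2,T^4\rangle$. Products of three such forms span a space of dimension $7$. So the nine vectors $v_x^{\otimes3}$ would have rank at most $7$, contradicting Lemma \ref{linear}.

For the second claim, consider the $9\times8$ matrix with entries $F(v_x)\tau_1(T_x)$ and $F(v_x)\tau_1(S_x)$, where $F$ runs through a basis of $\cQ$. The pair $a_{\tau_1}$ shows that its columns are dependent. So its maximal minors vanish in $K\otimes K$. They still vanish after applying the homomorphism $\tau_1(a)b\mapsto a^{2^j}b$.
\end{proof}

\begin{lemma}\label{case2}
Suppose that $\cP_0\neq\langle A,B\rangle$. Then an element of $\GL(2,K)$ maps the $U_x$ to the subspaces of Lemma \ref{standard}, for some $V$ and $\varepsilon$.
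\end{lemma}
\begin{proof}
Take $a\in\cP_0\setminus\langle A,B\rangle$. By Lemma \ref{forms}(iii), $a\cN$ lies in the ideal $(A,B)$. Choose coordinates such that $T\in\cN$, and a basis $A',B'$ of $\langle A,B\rangle$ with $T\mid A'$ and $T\nmid B'$.

In an expression $Ta=A'l+B'l'$, the linear form $l'$ is a multiple of $T$. So, up to a scalar and modulo $\langle A,B\rangle$, we have $a=SA'/T$. If $S$ were also in $\cN$, we would get $(A'/T)(S^2+Tl)=B'l'$ for some linear forms $l,l'$. This is impossible, because the cubic $A'/T$ is coprime to $B'$. Hence $\cN=\langle T\rangle$. Setting $T=1$, we find that
\[
\cP\subseteq\cQ:=\langle1,s,s^2,s^4\rangle\;.
\]
Both $A'$ and $sA'$ lie in $\cQ$ and $\deg A'<4$, so $A'\in\langle1,s\rangle$. Now $P=l_1A'^2+l_2B'^2$ for non-zero linear forms $l_1,l_2$. Either $l_2$ is a multiple of $T$, or a translation of $s$ makes it a multiple of $S$. Up to a scalar, we therefore have one of the following:
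\begin{itemize}
\item[(a)] $P=s^8+E$ with $E=\lambda_4s^4+\kappa s^3+\lambda_2s^2+\lambda_1s+\lambda_0$, and the ninth root is $s=\infty$;
\item[(b)] $P=s^9+E$ with $E=\lambda_4s^5+\lambda_2s^3+\lambda_1s^2+\lambda_0s+\kappa$.
\end{itemize}
We will show that $\kappa=0$. Suppose not. For each $j$, Lemma \ref{generic} gives $C$ and $D=d_0+d_1s+d_2s^2+d_4s^4$ in $\cQ$ with $C=s^{2^j}D$ at the finite roots of $P$. Here $D\neq0$, since otherwise $C=0$ too.

\emph{Case (a).} The root at infinity gives $d_4=0$. For $j=3$, the polynomial $C+DE$ has eight roots and degree at most $6$, so $C=DE$. If $\lambda_4\neq0$, then $D$ is constant and $C$ has a term in $s^3$, which is false. So $\lambda_4=0$. For $j=4$ we have $C+DE^2=\mu P$ for some $\mu\in K$. The coefficients of $s^7,s^3,s^8,s^6$ give in turn $d_1=0$, $\mu=0$, $d_2=0$ and $d_0=0$. This is a contradiction.

\emph{Case (b).} The roots are non-zero and satisfy $s^8=E/s$. For $j=3$ we have $sC+DE=\mu P$. The coefficients of $1,s^9,s^7,s^6,s^4$ give
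\[
d_0=\mu=d_4\lambda_4\;,\quad d_2\lambda_4=d_4\lambda_2\;,\quad d_1\lambda_4=d_4\lambda_1\;,\quad d_4\kappa=d_1\lambda_2+d_2\lambda_1\;.
\]
If $\lambda_4\neq0$, these equations force $d_4=0$ and then $D=0$. So $\lambda_4=0$.

For $j=4$ we have $s^2C+DE^2=(\mu_0+\mu_1s)P$. If $\lambda_2\neq0$, the coefficients of $s^9,s^7,1,s,s^{10},s^8$ give in turn $\mu_0=0$, $d_1=0$, $d_0=0$, $\mu_1=0$, $d_4=0$ and $d_2=0$. So $\lambda_2=0$.

If also $\lambda_1=0$, then $s\mapsto s^8$ acts on the nine roots as a projectivity. Their cross-ratios then lie in $\F_8\setminus\F_2$, which is impossible in a regular field. So $\lambda_1\neq0$. At the roots of $P$ we now have
\[
s^{64}=\frac{\lambda_1^8E^2+\lambda_0^8sE+\kappa^8s^2}{sE}\;.
\]
This fraction is in lowest terms and has degree $4$. Two rational functions of degree at most $4$ that agree at nine points are equal. So for $j=6$, the polynomial $D$ is a non-zero constant multiple of $sE$. But $sE$ has a term in $s^3$, a contradiction.

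Thus $\kappa=0$. In both cases, eight roots of $P$ form a coset of a $3$-dimensional $\F_2$-subspace $V\subset K$. After a further change of coordinates, the nine lines $L_x$ are spanned by the vectors $(1,x)$, $x\in V$, and a vector $(\varepsilon,1)$. The result follows from Lemmas \ref{standard} and \ref{unique}.
\end{proof}

In the remaining case, the realisation can move in at most one direction.

\begin{lemma}\label{case1}
Suppose that $\cP_0=\langle A,B\rangle$ and that $U$ contains $(1,0)$ and $(0,1)$. Let $K_0$ be the field generated by the coordinates of the vectors in $U$. Then $K_0$ has transcendence degree at most $1$ over $\F_2$.
\end{lemma}
\begin{proof}
We have $\dim\cP\leq\dim\cP_0+\dim\cN=2+\dim\cN$. The map $\flat$ sends $\cP$ onto $\cN$, and its kernel consists of the squares in $\cP$. So these squares form a space of dimension at most $2$. By Lemma \ref{forms}(i), this space is $\langle S^4,T^4\rangle$.

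Choose each $v_x$ in $U_x$. A derivation $\partial$ of $K_0$ gives an additive map $\delta=\partial|_U:U\to K^2$. This map vanishes on $(1,0)$ and $(0,1)$, and on $U_x$ it satisfies
\begin{equation}\label{tangent}
[\delta(wv_x),v_x]=\kappa_xw\qquad\text{for some }\kappa_x\in K\;,
\end{equation}
namely for $\kappa_x=[\partial v_x,v_x]$. Let $\Delta$ be the $K$-span of these maps. All its elements have the same two properties. The field $K_0$ is finitely generated over a perfect field, and a derivation is determined by its values on $U$. So $\dim\Delta$ is the transcendence degree of $K_0$.

Let $\delta\in\Delta$. By \eqref{tangent}, the forms $[a_\delta,(S,T)]$ and $[a_{\delta^2},(S^2,T^2)]$ vanish at all nine $v_x$. Their degrees are $5$ and $6$, so they are zero. Hence
\[
a_\delta=\rho_0\cdot(S,T)\;,\qquad a_{\delta^2}=\rho_1\cdot(S^2,T^2)\;,
\]
for a cubic $\rho_0$ and a quadratic $\rho_1$. The map $\delta\mapsto\rho_1^\flat\in K$ is $K$-linear. It suffices to show that it is injective.

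Suppose that $\rho_1^\flat=0$. Then $\rho_1S^2$ and $\rho_1T^2$ are squares in $\cP$. So they lie in $\langle S^4,T^4\rangle$, and $\rho_1=0$. Therefore $n_\delta=0$, and both $\rho_0S$ and $\rho_0T$ lie in $\cP_0=\langle A,B\rangle$. As $A$ and $B$ are coprime, $\rho_0=0$.

Therefore $n_{\delta^{1/2}}=0$. By Lemma \ref{forms}(i), we get $a_{\delta^{1/2}}=a_{M\sigma_{-1}}$ for some $2\times2$ matrix $M$. Let $M'$ be obtained from $M$ by squaring its entries. Lemma \ref{forms}(ii) applies to both components of $\delta+M'\sigma_0$, so $\delta=M'\sigma_0$. Evaluating at $(1,0)$ and $(0,1)$ gives $M'=0$. So $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{bounded}, only finitely many patterns occur. Fix one of them, and fix two non-zero vectors in different subspaces $U_x$. Consider the realisations that send these vectors to $(1,0)$ and $(0,1)$. They are the points of a locally closed subset $R$ of an affine space over $\F_2$. Every arc with this pattern is equivalent to an arc defined by an $\F_q$-point of $R$.

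Call such a point \emph{exceptional} if its arc is not equivalent to an arc of some shape $(V,\varepsilon)$. We show by induction on the dimension that every irreducible closed $Z\subseteq R$ has $O(q)$ exceptional points, provided that $h$ has no small prime divisor. If $\dim Z\leq1$, then $Z$ has only $O(q)$ points over $\F_q$. Let $\dim Z\geq2$, and let $K_0$ be the function field of $Z$. By induction, it suffices to find a dense open subset of $Z$ without exceptional points.

If $K_0$ is not regular, it contains a field $\F_{2^e}$ with $e>1$. The coordinate ring of some dense open subset then contains $\F_{2^e}$ as well. This subset has no $\F_q$-points unless $e\mid h$.

If $K_0$ is regular, then so is its perfect closure $K$. The generic point of $Z$ is a realisation over $K$, and its coordinates generate $K_0$. By Lemma \ref{case1} we have $\cP_0\neq\langle A,B\rangle$. So Lemma \ref{case2} provides $g\in\GL(2,K)$, a subspace $V\subset K$ and an element $\varepsilon\in K$. Choose a dense affine open subset of $Z$, with coordinate ring $\mathcal{O}$, such that:
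\begin{itemize}
\item $\varepsilon$, the elements of $V$ and the entries of $g$ lie in $\mathcal{O}^{1/2^e}$ for some $e$;
\item $\det g$, the non-zero elements of $V$ and the elements $1+\varepsilon v$, $v\in V$, are units in this ring.
\end{itemize}
Since $\F_q$ is perfect, every homomorphism $\mathcal{O}\to\F_q$ extends to $\mathcal{O}^{1/2^e}$. It specialises $g$, $V$ and $\varepsilon$ to data of the same kind over $\F_q$. The pattern is linear, so the corresponding point is not exceptional.

The induction involves only finitely many sets $Z$. So a single $h_0$ and a single implied constant work for all of them.

(ii) Each shape carries at most $2^{27}$ arcs. For $\lambda\in\F_q^*$, the matrix $\mathrm{diag}(\lambda,\lambda^2)$ maps the subspaces of shape $(V,\varepsilon)$ to those of shape $(\lambda V,\varepsilon/\lambda)$. Hence a set of $O(q^3)$ pairs $(V,\varepsilon)$ that is closed under this scaling accounts for $O(q^2)$ classes. We discard four such sets.

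The first consists of the pairs with $\varepsilon=0$. The second consists of the pairs for which the coefficient in Theorem \ref{families}(i) vanishes. The third consists of the degenerate pairs. Each of these sets is contained in a finite union of hypersurfaces in the variables $\alpha_1,\alpha_2,\alpha_3,\varepsilon$. For the third set, this holds because the nine vectors are independent when $\varepsilon=0$ and the $\alpha_i$ are indeterminates.

To describe the fourth set, call a set of four or eight points of $\PG(1,q)$ \emph{affine with cusp $p$} if it is a coset of an additive subgroup in some coordinate in which $p=\infty$. The cusp is determined by the set, since it is the only zero of $F^\flat$, where $F$ is the form vanishing on the set. Any seven points of an affine $8$-set contain an affine $4$-set with the same cusp. Once the cusp is placed at infinity, the eighth point is the sum of the other seven. So seven points extend to an affine $8$-set in $O(1)$ ways. Hence, for each $V$, there are $O(1)$ values of $\varepsilon$ for which $V\cup\{1/\varepsilon\}$ contains an affine $8$-set other than $V$. These pairs form the fourth set.

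By (i), Lemma \ref{signs} and Theorem \ref{families}(i), all but $O(q^2)$ classes contain a non-elation arc $\A_{V,\varepsilon}$ for one of the remaining pairs. By \eqref{HV} and Lemma \ref{signs}, its class depends only on the orbit of the flag $V\subset H$ under the maps $s\mapsto\lambda s^\sigma$, with $\lambda\in\F_q^*$ and $\sigma\in\mathrm{Aut}(\F_q)$.

Conversely, in the coordinates of \eqref{HV}, the secants are given by $(H\setminus V)\cup\{0\}$. An equivalence between two of these arcs must respect the unique affine $8$-set $H\setminus V$, its cusp $\infty$ and the remaining point $0$. So it acts on the secants as a map $s\mapsto\lambda s^\sigma$, and the two flags lie in the same orbit.

It remains to count the orbits. The number of flags is
\[
15\cdot\frac{(q-1)(q-2)(q-4)(q-8)}{20160}=\frac{q^4}{1344}+O(q^3)\;.
\]
The group $\F_q^*$ acts freely on them, because $\dim V$ and $\dim H$ are coprime. Suppose that $s\mapsto\lambda s^\sigma$ fixes a flag, with $\sigma\neq1$. Then $\sigma$ permutes the at most $225$ quotients of non-zero elements of $H$. If $h_0>225$, it fixes all of them, so they lie in a proper subfield. This happens for $O(q^2)$ flags. All other orbits have size $h(q-1)$, and the formula follows.
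\end{proof}

We close by returning to the existence problem.

\begin{remark}\label{last}
The vectors $u_x(v)$ and the relations \eqref{rel1} and \eqref{rel2} exist for a subspace $V$ of any dimension $k$. For non-degenerate parameters, however, suitable functionals exist only if $k\leq3$. Indeed, write $c_x(v)$ for the value on $u_x(v)$, and consider the $2^k\times2^k$ matrix with entries
\[
c_x(x+x')+c_{x'}(x+x')+c_\infty(x+x')\;.
\]
It has rank at most $2k+2$. By \eqref{rel1} it must be $0$ on the diagonal and $1$ elsewhere, and that matrix is invertible over $\F_2$. So $2^k\leq2k+2$.

This suggests that $\PG(2,2^h)$ has no KM-arc of type $2^{h-4}$ when $h$ is a large prime. We have not been able to prove this.
\end{remark}

\end{document}
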